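\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}
\title{The normalizer of a true elementary subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

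\begin{abstract}
We prove that, in a Chevalley group of rank at least $2$ over any commutative ring, the true elementary subgroup of an ideal is normalized by every element which is monomial modulo that ideal. For simply connected groups, such as $\SL_n$, we then determine the full normalizer. It can be smaller than the normalizer of the corresponding congruence subgroup, although the two agree over every local ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a commutative ring with $1$, and let $G$ be a Chevalley--Demazure group scheme whose root system $\Phi$ is irreducible of rank at least $2$. Fix a split maximal torus $T$, with root elements $x_\alpha(a)$. These generate the elementary subgroup $\E(A)$ of $G(A)$. An ideal $\pi$ of $A$ defines the \textbf{true elementary subgroup}
\[
\F(\pi)=\la x_\alpha(a): a\in\pi,\ \alpha\in\Phi\ra,
\]
also called the unrelativized elementary subgroup. We write $\E(\pi)$ for its normal closure in $\E(A)$, and $\G(\pi)$ for the kernel of $G(A)\to G(A/\pi)$.

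By theorems of Suslin \cite{Sus}, Kopeiko \cite{Kop}, Taddei \cite{Tad} and Vaserstein \cite{Vas}, the group $\E(\pi)$ is normal in $G(A)$. The group $\F(\pi)$ usually is not, and our subject is its normalizer. Extending a result of Mennicke \cite{Men}, Nica \cite{Nica} proved the following.

\begin{thm}[Nica]\label{Nica}
For $G=\SL_n$ with $n\geq 3$, every $g\in G(A)$ which is diagonal modulo $\pi$ normalizes $\F(\pi)$.
\end{thm}

He showed that this fails for $\SL_2$, and he expected it to extend to Chevalley groups. The closest result in that direction is \cite[Thm.~3]{VZ1}, which builds on \cite{Vav}.

\begin{thm}[Vavilov--Zhang]\label{VZ}
In types $C_2$ and $G_2$, assume that $A$ has no residue field $\mathbb{F}_2$. In type $C_n$, $n\geq2$, assume that $c\in c^2A+2cA$ for all $c\in A$. Then every $g\in G(A)$ which is central modulo $\pi$ normalizes $\F(\pi)$.
\end{thm}

The same authors have versions for certain non-commutative rings \cite{VZ2} and for unitary groups of rank at least $3$ \cite{VZ4}. The latter gives the normality of $\F(\pi)$ in $\G(\pi)$ for $\Sp_{2n}$, $n\geq 3$, over any $A$.

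Our first result removes all hypotheses on the ring. For an ideal $\fa$, define the \textbf{monomial congruence subgroup}
\[
\M(\fa)=\{g\in G(A): g \bmod \fa \text{ lies in } N_G(T)(A/\fa)\},
\]
where $N_G(T)$ is the normalizer group scheme. In $\SL_n(A)$, the condition says that the product of any two entries from different positions of one row, or of one column, belongs to $\fa$.

\begin{thm}\label{A}
For every $G$, $A$ and $\pi$, the group $\F(\pi)$ is normal in $\M(\pi)$.
\end{thm}

This confirms Nica's expectation in full. It is, however, still only a lower bound for the normalizer, and our main result is an exact description. Put
\[
\kappa=(\pi^2:\pi)=\{c\in A: c\pi\subseteq\pi^2\}.
\]
Let $p\in\{1,2,3\}$ be the ratio of the squared root lengths; if $p=1$, all roots count as long. Choose a long root $\alpha$, and put
\[
\pi^\flat=\{c\in A: [x_\alpha(c),x_{-\alpha}(a)]\in\F(\pi)\text{ for all }a\in\pi\},\qquad
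\pi^\sharp=\{c\in\kappa: pc\in\pi^\flat\}.
\]

\begin{thm}\label{B}
Let $G$ be simply connected, and let $\N$ be the normalizer of $\F(\pi)$ in $G(A)$. Then $\pi^\flat$ is an additive group, $\pi^\sharp$ is an ideal, and $\pi\subseteq\pi^\flat\subseteq\pi^\sharp\subseteq\kappa$.
\begin{itemize}
\item[(a)] If $\Phi$ is not of type $C_n$, $n\geq2$, then $\pi^\flat$ is an ideal and
\[
\N=\M(\pi^\flat)\cdot\la x_\gamma(c): c\in\pi^\sharp,\ \gamma\text{ short}\ra.
\]
\item[(b)] If $G=\Sp_{2n}$, $n\geq 2$, with rows and columns indexed by $\pm1,\dots,\pm n$, then
\[
\N=\Big\{g\in\M(\pi^\sharp): \sum_{i=1}^n g_{ik}\,g_{-i,k}\in\pi^\flat\text{ for all }k\Big\}.
\]
\end{itemize}
In particular $\N=\M(\pi^\flat)$ whenever $p$ is invertible in $A$, and so always for $\SL_n$, $n\geq3$.
\end{thm}

We know of no earlier determination of $\N$, even for $\SL_n$. If $\pi$ is invertible, or generated by a regular sequence, then $\pi/\pi^2$ is a faithful $A/\pi$-module. In that case $\kappa=\pi$ and $\N=\M(\pi)$, so Theorem~\ref{A} is optimal for all non-zero ideals of Dedekind domains. At the other extreme, $\N=\M(\kappa)$ when $\pi$ lies in the Jacobson radical (Proposition~\ref{level}).

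One would like the formula $\N=\M(\kappa)$ to hold always. It is true over all local rings. It is also what the analogy with congruence subgroups in \cite{Nica} predicts, because $\M(\kappa)$ is the normalizer of the \textbf{secondary congruence subgroup} $\Delta(\pi)=\F(\pi)\G(\pi^2)$. But the formula is false in every type.

\begin{thm}\label{C}
Let $G$ be simply connected, let $m\geq0$, and consider the ideal
\[
\pi=(s^4,\ s^3t,\ ms^2t^2,\ st^3,\ t^4)\subseteq A=\Z[s,t].
\]
Then $\kappa/\pi\simeq\Z/m\Z$, while $\pi^\flat=\pi$.
\end{thm}

So, for $m\neq1$ and $\alpha$ long, the element $x_\alpha(s^2t^2)$ does not normalize $\F(\pi)$, although it does after localizing at any prime. Taking $m=p>1$ shows that $\pi^\flat$ and $\pi^\sharp$ can differ. The obstruction lies in $K_2$: outside type $C_n$, Proposition~\ref{level} expresses $\pi^\flat$ in terms of symbols.

Our proof of Theorem~\ref{B}(a) uses simple connectedness only to know that the coroots are indivisible cocharacters. The groups for which we leave the exact normalizer undetermined are therefore the adjoint groups of types $B_n$ and $C_n$.

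\section{A rigidity lemma and applications}

\begin{notation}
We write ${}^gh=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$, and we put $z_\alpha(a,r)={}^{x_{-\alpha}(r)}x_\alpha(a)$. For an ideal $\fa$, we denote by $\fa^{(3)}$ the ideal generated by the cubes of elements of $\fa$.
\end{notation}

We use the following known facts, which hold for all ideals of all commutative rings when the rank is at least $2$.
\begin{itemize}
\item[(E1)] $\E(\fa)$ is normal in $G(A)$, and $[\E(A),\G(\fa)]\subseteq\E(\fa)$ \cite{Tad,Vas}.
\item[(E2)] $\E(\fa)$ is generated by the $z_\alpha(a,r)$ with $a\in\fa$, $r\in A$, $\alpha\in\Phi$ \cite{Stein,Tits,Vas}.
\end{itemize}
We also have $[\G(\fa),\G(\pi)]\subseteq\G(\fa\pi)$, as one sees in a faithful representation.

For $\beta\neq\pm\gamma$ there is the Chevalley commutator formula
\begin{equation}\label{chev}
[x_\beta(a),x_\gamma(b)]=\prod_{i,j>0}x_{i\beta+j\gamma}(N_{ij}a^ib^j).
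\end{equation}
Two cases in which $\beta+\gamma$ is a root will be needed.
\begin{itemize}
\item[(I)] Both $\beta$ and $\gamma$ are long. The right-hand side is $x_{\beta+\gamma}(\pm ab)$.
\item[(II)] The root $\beta$ is long and $\gamma$ is short. The right-hand side is $x_{\beta+\gamma}(\pm ab)\,x_{\beta+2\gamma}(\pm ab^2)$, followed in type $G_2$ by two long root elements.
\end{itemize}
Outside type $C_n$, every long root occurs as $\beta+\gamma$ in (I). Every short root occurs as $\beta+\gamma$ in (II). In type $C_n$, every long root occurs as $\beta+2\gamma$ in (II).

The scheme $N_G(T)$ is the disjoint union of the cosets $\dot wT$, where $w$ runs over the Weyl group $W$ and $\dot w\in\E(\Z)$. Each $\dot w$ normalizes every $\F(\pi)$. Thus, for $g\in\M(\fa)$, there are elements $\eps_w\in A$ such that
\begin{equation}\label{idem}
\sum_{w\in W}\eps_w=1,\qquad \eps_w(1-\eps_w)\in\fa,\qquad \dot w^{-1}g\text{ lies in $T$ modulo }\fa+(1-\eps_w)A.
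\end{equation}

\subsection{Two lemmas}
The first lemma is a variation on a theorem of Tits \cite{Tits}. See Stepanov \cite{St1,St2} for related statements, including the modification needed in type $C_n$.

\begin{lem}\label{tits}
Let $\fa$ and $\pi$ be ideals.
\begin{itemize}
\item[(i)] Unless $\alpha$ is a long root in type $C_n$, we have $z_\alpha(a,r)\in\F(\fa)$ for $a\in\fa^2$ and $r\in A$. So $\E(\fa^2)\subseteq\F(\fa)$ outside type $C_n$.
\item[(ii)] In all types, $\E(\fa^{(3)})\subseteq\F(\fa)$ and $[\E(\fa^{(3)}),\E(\pi)]\subseteq\E(\fa\pi)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\F_\alpha(\fa)$ be generated by the $x_\beta(\fa)$ with $\beta\neq\pm\alpha$. By \eqref{chev}, it is normalized by $x_{\pm\alpha}(A)$. Solving (I) or (II) for the factor $x_{\beta+\gamma}$ shows that $x_\alpha(\fa^2)\subseteq\F_\alpha(\fa)$, unless $\alpha$ is long in type $C_n$. In that case, (II) with $(a,b)=(cr,c)$ gives $x_\alpha(c^3r)\in\F_\alpha(\fa)$ for $c\in\fa$, $r\in A$. Together with (E2), this proves (i) and the first half of (ii).

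Now work modulo $\E(\fa\pi)$, where $x_\beta(\fa)$ commutes with $x_\gamma(\pi)$ whenever $\beta+\gamma\neq0$. Let $z=z_\alpha(c,r)$ with $c\in\fa^{(3)}$. Since $z\in\F_\alpha(\fa)$, it commutes with $x_{\pm\alpha}(\pi)$. It also centralizes $\F_\alpha(\pi)$, since $x_\alpha(c)$ centralizes this group and $x_{-\alpha}(r)$ normalizes it. So $\E(\fa^{(3)})$ centralizes $\F(\pi)$. Being normal, it centralizes $\E(\pi)$.
\end{proof}

The second lemma takes the place of the perfectness of $\E(A)$, which can fail in types $C_2$ and $G_2$.

\begin{lem}[Rigidity]\label{rigid}
Let $Z$ be an abelian group, and let $\chi_\alpha:\pi\to Z$, $\alpha\in\Phi$, be additive maps vanishing on $\pi^{(3)}$. Suppose that
\[
\sum_{i,j>0}\chi_{i\beta+j\gamma}(N_{ij}a^ib^j)=0
\]
whenever $\beta\neq\pm\gamma$ and at least one of $a,b\in A$ lies in $\pi$. Then all the $\chi_\alpha$ vanish.
\end{lem}

\begin{proof}
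Outside type $C_n$, case (I) with $b=1$ shows that $\chi_\alpha=0$ for long $\alpha$. In particular, the extra terms of (II) in type $G_2$ contribute nothing. For $c\in\pi$, case (II) with $(a,b)=(c,1)$ and $(a,b)=(1,c)$ gives
\[
\chi_{\beta+\gamma}(c)=\pm\chi_{\beta+2\gamma}(c),\qquad \chi_{\beta+\gamma}(c)=\pm\chi_{\beta+2\gamma}(c^2).
\]
Hence $\chi_{\beta+2\gamma}(c)=\pm\chi_{\beta+2\gamma}(c^2)=\pm\chi_{\beta+2\gamma}(c^4)=0$, and then $\chi_{\beta+\gamma}(c)=0$.
\end{proof}

\subsection{Conjugating by monomial elements}

\begin{prop}\label{key}
Let $\fa$ and $\pi$ be ideals. If $g\in\M(\fa^{(3)})$, then ${}^g\F(\pi)\subseteq\F(\pi)\E(\fa\pi)$.
\end{prop}

\begin{proof}
Put $\fc=\fa^{(3)}$ and $D=\E(\fa\pi)\E(\pi^{(3)})$. The group $D$ is normal in $G(A)$, and it lies in $\F(\pi)\E(\fa\pi)$ by Lemma~\ref{tits}. Let $Z$ be the image of $\E(\pi)\cap\G(\fa\pi)$ in $\E(A)/D$. By (E1), $Z$ is central.

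\emph{Step 1: $\G(\fc)$ centralizes $\E(\pi)/D$.} Fix $k\in\G(\fc)$. For $e\in\E(\pi)$, the class $\chi(e)$ of $[k,e]$ lies in $Z$. So $\chi:\E(\pi)\to Z$ is a homomorphism, and it vanishes on $D$. Let $h\in\E(A)$. By (E1) we have $h^{-1}kh\in k\E(\fc)$, and $\E(\fc)$ centralizes $\E(\pi)/D$ by Lemma~\ref{tits}. Therefore $\chi({}^he)=\chi(e)$, that is, $\chi$ vanishes on $[\E(A),\E(\pi)]$. Lemma~\ref{rigid} now applies to the maps $\chi\circ x_\alpha$. Thus $\chi$ vanishes on $\F(\pi)$, and by invariance on $\E(\pi)$.

\emph{Step 2: the case where $g$ reduces to some $t\in T(A/\fc)$.} Lift each $\alpha(t)$ to $\lambda_\alpha\in A$, and write
\[
{}^gx_\alpha(r)=x_\alpha(\lambda_\alpha r)\,k_\alpha(r).
\]
In a faithful representation, the entries of $k_\alpha(r)-1$ are polynomials in $r$ with coefficients in $\fc$ and no constant term. So $k_\alpha(r)\in\G(r\fc)$. For $a\in\pi$, the element $k_\alpha(a)$ also lies in $\E(\pi)$, so it has a class $\chi_\alpha(a)\in Z$. The map $\chi_\alpha$ is additive because $Z$ is central, and it vanishes on $\pi^{(3)}$ because $D$ is normal in $G(A)$.

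Conjugate \eqref{chev} by $g$, with $a$ or $b$ in $\pi$, and reduce modulo $D$. On the left, $k_\beta(a)$ and $k_\gamma(b)$ drop out: one of them is central, and Step~1 applies to the other. What remains is $[x_\beta(\lambda_\beta a),x_\gamma(\lambda_\gamma b)]$. On the right we have $\lambda_{i\beta+j\gamma}\equiv\lambda_\beta^i\lambda_\gamma^j$ modulo $\fc$, and $a^ib^j\in\pi$. So we get the same commutator, multiplied by the central element $\sum\chi_{i\beta+j\gamma}(N_{ij}a^ib^j)$. This sum must vanish, and Lemma~\ref{rigid} gives $\chi_\alpha=0$. Hence ${}^g\F(\pi)\subseteq\F(\pi)D$.

\emph{Step 3: the general case.} Choose $\eps_w$ as in \eqref{idem} for the ideal $\fc$, and put $\fa_w=\fa+(1-\eps_w)A$ and $\pi_w=\eps_w\pi$. Since $\eps_w$ is idempotent modulo $\fc$, we have
\[
\fa_w^{(3)}\supseteq\fc+(1-\eps_w)A,\qquad \fa_w\pi_w\subseteq\fa\pi.
\]
By Step~2 for the pair $\fa_w,\pi_w$, the element $\dot w^{-1}g$ conjugates $\F(\pi_w)$ into $\F(\pi)\E(\fa\pi)$. Then so does $g$. Finally, the groups $\F(\pi_w)$ generate $\F(\pi)$.
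\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Let $\fc\subseteq\fa$ be ideals such that $\fa/\fc$ is nil. We claim that
\begin{equation}\label{gauss}
\M(\fa)=\M(\fc)\cdot\prod_{\alpha\in\Phi}x_\alpha(\fa),
\end{equation}
where the product has one factor for each root, positive roots first. Let $g\in\M(\fa)$, with image $\bar g\in G(A/\fc)$. Idempotents and units lift along nil ideals, so there is $\nu\in N_G(T)(A/\fc)$ such that $\nu^{-1}\bar g\equiv1$ modulo $\fa/\fc$. The big cell is open, so it contains $\nu^{-1}\bar g$. Thus $\nu^{-1}\bar g=t\prod x_\alpha(\bar c_\alpha)$ with $t\in T(A/\fc)$ and $\bar c_\alpha\in\fa/\fc$. Lifting the $\bar c_\alpha$ proves \eqref{gauss}.

Now take $\fa=\pi^{(3)}$. We have $\E(\fa\pi)\subseteq\F(\pi)$ by Lemma~\ref{tits}, so the group $\M(\fa^{(3)})$ normalizes $\F(\pi)$ by Proposition~\ref{key}. Since $\pi/\fa^{(3)}$ is nil, \eqref{gauss} gives $\M(\pi)=\M(\fa^{(3)})\F(\pi)$. \qed

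\section{Congruence normalizers versus elementary normalizers}

From now on $G$ is simply connected, and $\F=\F(\pi)$. Write the Lie algebra of $G$ over $\Z$ as $\mathfrak g=\ft\oplus\fn$, where $\fn$ is spanned by the root vectors $X_\alpha$. Each coroot $H_\alpha=[X_\alpha,X_{-\alpha}]$ belongs to a basis of $\ft$.

\begin{prop}\label{upper}
The normalizer of $\Delta(\pi)=\F\cdot\G(\pi^2)$ is $\M(\kappa)$. Consequently $\N\subseteq\M(\kappa)$.
\end{prop}

\begin{proof}
There is a $G(A)$-equivariant homomorphism $\G(\pi)\to\mathfrak g\otimes\pi/\pi^2$ with kernel $\G(\pi^2)$, which sends $x_\alpha(a)$ to $X_\alpha\otimes a$. The group $\Delta(\pi)$ is the preimage of $\fn\otimes\pi/\pi^2$. An element $g$ maps this submodule into itself if and only if the $\ft$-coordinates of all the $\mathrm{Ad}(g)X_\alpha$ lie in $\kappa$. This says that $g$ modulo $\kappa$ is a point of the stabilizer $S$ of $\fn$, which is a closed subgroup scheme of $G$ containing $N_G(T)$.

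It remains to show that $S=N_G(T)$. Let $k$ be an algebraically closed field. For $h\in\ft_k$, the $\ft$-component of $[h+\sum c_\alpha X_\alpha,X_{-\beta}]$ is $c_\beta H_\beta$, and $H_\beta\neq0$ in $\ft_k$. So the Lie algebra of $S_k$ is $\ft_k$. Therefore $S_k$ is smooth with identity component $T_k$, and $S_k=N_G(T)_k$. Let $J\subseteq\Z[S]$ be the ideal defining $N_G(T)$. Since $N_G(T)$ is flat over $\Z$, we get $J=\ell J$ for each prime number $\ell$. Every maximal ideal of the finitely generated ring $\Z[S]$ contains a prime number, so $J=0$ by Nakayama's lemma.
\end{proof}

For a root $\alpha$, consider the additive group $\pi_\alpha=\{c\in A:x_\alpha(c)\in\N\}$. It depends only on the length of $\alpha$, and $\pi\subseteq\pi_\alpha\subseteq\kappa$ by the preceding proof. We have
\begin{equation}\label{test}
c\in\pi_\alpha\iff[x_\alpha(c),x_{-\alpha}(a)]\in\F\text{ for all }a\in\pi.
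\end{equation}
Indeed, by \eqref{chev} the right-hand side means that $x_\alpha(c)$ conjugates $\F$ into itself. The same then holds for $x_\alpha(-c)$, since a suitable integral point of the adjoint torus preserves $\F$ and inverts $x_\alpha(c)$. Thus $\pi_\alpha=\pi^\flat$ for long $\alpha$, and $\pi\subseteq\pi^\flat\subseteq\pi^\sharp\subseteq\kappa$.

\subsection{Proof of Theorem~\ref{B}(a)}
Here $\E(\kappa\pi)\subseteq\E(\pi^2)\subseteq\F$ by Lemma~\ref{tits}, so $\M(\kappa^{(3)})\subseteq\N$ by Proposition~\ref{key}. By (E1), the quotient
\[
Z=\big(\E(A)\cap\G(\pi^2)\big)\big/\big(\F\cap\G(\pi^2)\big)
\]
is an abelian group on which $\E(A)$ acts trivially. Taking commutators therefore defines a pairing $B:\E(\kappa)\times\E(\pi)\to Z$ which is $\E(A)$-invariant and a homomorphism in each variable. An element $u\in\E(\kappa)$ lies in $\N$ if and only if $B(u,\F)=0$.

By \eqref{chev}, $B(x_\alpha(c),x_\beta(a))=0$ unless $\beta=-\alpha$. Put $B_\alpha(c,a)=B(x_\alpha(c),x_{-\alpha}(a))$. For $f=\prod_\alpha x_\alpha(c_\alpha)$ with $c_\alpha\in\kappa$, we get $B(f,x_{-\alpha}(a))=B_\alpha(c_\alpha,a)$. So $f\in\N$ if and only if $c_\alpha\in\pi_\alpha$ for each $\alpha$. By Proposition~\ref{upper} and \eqref{gauss}, it follows that
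\begin{equation}\label{prod}
\N=\M(\kappa^{(3)})\cdot\prod_{\alpha\in\Phi}x_\alpha(\pi_\alpha).
\end{equation}

To compare the $\pi_\alpha$, we use relations of a kind established for elementary commutators in \cite{VZ3}. Let $\alpha=\beta+\gamma$ be as in (I) or (II), and let $r\in A$. Invariance gives
\[
B\big({}^{x_\gamma(r)}x_\beta(c),\,x_{-\alpha}(a)\big)=B\big(x_\beta(c),\,{}^{x_\gamma(-r)}x_{-\alpha}(a)\big).
\]
Expand both sides by \eqref{chev}. Only the factor $x_\alpha$ matters on the left, and only the factor $x_{-\beta}$ on the right. The structure constant of the pair $\gamma,-\alpha$ is $\pm1$ in (I), and $\pm p$ in (II). Hence
\[
B_\alpha(rc,a)=\pm B_\beta(c,ra)\quad\text{in (I)},\qquad B_\alpha(rc,a)=\pm B_\beta(pc,ra)\quad\text{in (II)}.
\]
The first relation shows that $\pi^\flat$ is an ideal, and so $\pi^\sharp$ is one too. It also gives $\kappa^2\subseteq\pi^\flat$, since $x_{-\beta}(ra)\in\E(\pi^2)$ for $r\in\kappa$. The second relation, with $r=1$, shows that $\pi_\alpha=\pi^\sharp$ for short $\alpha$.

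Now \eqref{gauss} gives $\M(\pi^\flat)=\M(\kappa^{(3)})\F(\pi^\flat)\subseteq\N$, which proves one inclusion of (a). For the other, note that the long root factors in \eqref{prod} lie in the normal subgroup $\G(\pi^\flat)\subseteq\M(\pi^\flat)$, so they can be moved to the left. \qed

\subsection{The level $\pi^\flat$}
Let $K_2(\Phi,A)$ be the kernel of the map from the Steinberg group $\St(\Phi,A)$ onto $\E(A)$. Put
\[
\mathcal K=\operatorname{coker}\big(K_2(\Phi,A)\to K_2(\Phi,A/\pi^2)\big).
\]
For $c\in\kappa$ and $a\in\pi$, the commutator $[x_\alpha(c),x_{-\alpha}(a)]$ in $\St(\Phi,A/\pi^2)$ is a Dennis--Stein symbol. Denote its class in $\mathcal K$ by $\la c,a\ra_\alpha$.

\begin{prop}\label{level}
\textup{(i)} If $\pi$ lies in the Jacobson radical of $A$, then $\pi^\flat=\kappa$.

\textup{(ii)} Suppose that $\Phi$ is not of type $C_n$, and let $\alpha$ be long. Then $c\in\kappa$ lies in $\pi^\flat$ if and only if all the symbols $\la c,a\ra_\alpha$, $a\in\pi$, lie in the subgroup of $\mathcal K$ generated by the $\la b,b'\ra_\beta$ with $b,b'\in\pi$ and $\beta\in\Phi$.
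\end{prop}

\begin{proof}
(i) Work in the copy of $\SL_2$ attached to $\alpha$. A matrix congruent to $1$ modulo $\pi$, with upper left entry $u$, lies in $x_{-\alpha}(\pi)\operatorname{diag}(u,u^{-1})x_\alpha(\pi)$. Applying this to $x_\alpha(a)x_{-\alpha}(b)$ shows that $\operatorname{diag}(u,u^{-1})\in\F$ for $u=1+ab$ with $a,b\in\pi$. Such units generate $1+\pi^2$. So $\F$ contains all matrices of this $\SL_2$ which are congruent to $1$ modulo $\pi^2$, in particular $[x_\alpha(c),x_{-\alpha}(a)]$ for $c\in\kappa$, $a\in\pi$.

(ii) The group $\St(\Phi,A/\pi^2)$ is the quotient of $\St(\Phi,A)$ by the normal closure of the $x_\beta(\pi^2)$. This identifies $\mathcal K$ with the central subgroup $(\E(A)\cap\G(\pi^2))/\E(\pi^2)$ of $\E(A)/\E(\pi^2)$. Modulo the symbols $\la b,b'\ra_\beta$, the group $\F/\E(\pi^2)$ is abelian, so each of its elements has the form $\prod x_\beta(a_\beta)$. Such a product lies in $\G(\pi^2)$ only if all $a_\beta\in\pi^2$. Hence these symbols generate $(\F\cap\G(\pi^2))/\E(\pi^2)$.
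\end{proof}

\subsection{Proof of Theorem~\ref{C}}
Let $\fm=(s,t)$. One checks that $\fm^5\subseteq\pi$ and $\pi^2=\fm^8$. So $\kappa=\fm^4=\pi+\Z s^2t^2$ and $\kappa/\pi\simeq\Z/m\Z$. We must show that $\lambda s^2t^2\in\pi^\flat$, with $\lambda\in\Z$, forces $\lambda\in m\Z$. We detect the relevant symbol by differential forms, in the spirit of Swan's work on excision \cite{Swan}.

Let $R=\Q[s,t]$. On the stable group $\SL(R)$, consider the standard $2$-cocycle
\[
\omega(g,h)=\tr\big(g^{-1}dg\wedge dh\,h^{-1}\big)\in R\,ds\wedge dt.
\]
It defines a central extension, with product $(g,\xi)(h,\eta)=(gh,\xi+\eta+\omega(g,h))$. The cocycle vanishes on pairs of matrices which are upper unitriangular for a common ordering of the indices. Hence the lifts $(e_{ij}(a),0)$ of the elementary matrices satisfy the Steinberg relations. The resulting homomorphism from $\St(R)$ kills $K_2(R)$, because $K_2(R)=K_2(\Q)$ by Quillen's homotopy invariance theorem \cite{Qui}, and $\omega$ vanishes on constant matrices. We obtain a function $\phi$ on the stable elementary group of $R$ which vanishes on upper and on lower unitriangular matrices, and satisfies
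\[
\phi(gh)=\phi(g)+\phi(h)+\omega(g,h).
\]

Embed $G$ in a special linear group over $\Q$ so that each root element is upper or lower unitriangular. Let $\alpha$ be long, and put $\mu=\tr(X_\alpha X_{-\alpha})=\frac12\tr(H_\alpha^2)\neq0$. By invariance of the trace form, each $\tr(X_\beta X_\gamma)$ equals $0$, $\mu$ or $p\mu$.

Write $g\in\F(\fm^4)$ as $1+\sum_{j=0}^4g_js^{4-j}t^j$ plus terms of higher degree. The maps $g\mapsto g_j$ are additive. For $g,h\in\F(\fm^4)$, the coefficient of $s^5t\,ds\wedge dt$ in $\omega(g,h)$ is $8\tr(g_0h_2-g_2h_0)$. Let $\psi(g)$ be the same coefficient in $\phi(g)$, and put $\theta(g)=\frac18\psi(g)+\tr(g_0g_2)$. Then $\theta$ vanishes on root elements, and
\[
\theta(gh)=\theta(g)+\theta(h)+2\tr(g_0h_2).
\]
For $g\in\F(\pi)$ we have $g_0\in\fn$ and $g_2\in m\fn$. By induction on word length, $\theta(\F(\pi))\subseteq2m\mu\Z$.

Now take $g=x_\alpha(\lambda s^2t^2)$ and $h=x_{-\alpha}(s^4)$. Then $\theta(gh)=0$ and $\theta(hg)=2\lambda\mu$. Since $gh=[g,h]hg$ and $[g,h]_0=0$, we get $\theta([g,h])=-2\lambda\mu$. So $[g,h]\in\F(\pi)$ forces $\lambda\in m\Z$. \qed

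\section{The case of $\Sp_{2n}$}

The inclusion $\E(\pi^2)\subseteq\F$ is not available here. We prove Theorem~\ref{B}(b) by factoring transvections instead, in the manner of Kopeiko \cite{Kop}. The answer resembles the definition of Bak's unitary groups \cite{Bak}, with $\pi^\flat$ as a form parameter.

Let $e_{\pm1},\dots,e_{\pm n}$ be the standard basis of $A^{2n}$, let $V_i=Ae_i+Ae_{-i}$, and put
\[
\la u,v\ra=\sum_{i>0}(u_iv_{-i}-u_{-i}v_i),\qquad q(v)=\sum_{i>0}v_iv_{-i}.
\]
Then
\begin{equation}\label{polar}
q(u+v)-q(u)-q(v)=\la u,v\ra+2\sum_{i>0}u_{-i}v_i.
\end{equation}
For any vector $v$, and for $u\perp v$, define symplectic transformations
\[
\tau_v(a):y\mapsto y+a\la v,y\ra v,\qquad \tau_{u,v}(a):y\mapsto y+a\la u,y\ra v+a\la v,y\ra u.
\]
The long root elements are the $\tau_{e_k}(a)$, and the short ones are the $\tau_{e_k,e_l}(a)$ with $l\neq\pm k$. We have ${}^g\tau_v(a)=\tau_{gv}(a)$ and ${}^g\tau_{u,v}(a)=\tau_{gu,gv}(a)$. For $u,u'\perp v$, direct multiplication gives
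\begin{align}
\tau_{u+v}(a)&=\tau_u(a)\,\tau_v(a)\,\tau_{u,v}(a),\label{S1}\\
\tau_{u+u',v}(a)&=\tau_{u,v}(a)\,\tau_{u',v}(a)\,\tau_v(-a^2\la u,u'\ra).\label{S2}
\end{align}
For $u=xe_i+ye_{-i}$ with $i>0$, and $v\perp V_i$, these combine to
\begin{equation}\label{S3}
\tau_{u+v}(a)=\tau_u(a)\,\tau_v(a)\,\tau_{e_i,v}(xa)\,\tau_{e_{-i},v}(ya)\,\tau_v(-a^2xy).
\end{equation}
Moreover, by \eqref{S2}, the element $\tau_{e_{\pm i},v}(b)$ is a product of the root elements $\tau_{e_{\pm i},e_l}(v_lb)$ and an element of $\tau_{e_{\pm i}}(b^2A)$. So it lies in $\F$ when $b\in\pi$.

By Theorem~\ref{A}, $\F$ is normal in $\G(\pi)$. Write $v\sim v'$ if $\tau_v(a)\equiv\tau_{v'}(a)$ modulo $\F$ for all $a\in\pi$. From \eqref{S3} we read off two rules, for $u,u'\in V_i$ and $v\perp V_i$:
\begin{itemize}
\item[(R1)] If $u$ is a multiple of $e_i$ or of $e_{-i}$, then $u+v\sim v$.
\item[(R2)] If $u\sim u'$ and $q(u)=q(u')$, then $u+v\sim u'+v$.
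\end{itemize}

\begin{prop}\label{normal}
Let $L=\{v\in A^{2n}:v_{-i}\in\kappa\text{ for all }i>0\}$. Then $v\sim e_1+q(v)e_{-1}$ for every $v\in L$.
\end{prop}

\begin{proof}
For distinct $i,j>0$ and $r\in A$, the root element $h=\tau_{e_i,e_{-j}}(r)$ acts by
\[
hv=v+r(v_{-i}e_{-j}-v_je_i).
\]
It preserves $L$ and $q$. We first prove a third rule:
\begin{itemize}
\item[(R3)] $hv\sim v$ for $v\in L$.
\end{itemize}
Consider the subgroup $P=\{k\in\G(\pi):h^{-1}kh\equiv k\bmod\F\}$. It contains every root element with parameter in $\pi$ whose root is not opposite to that of $h$. By Lemma~\ref{tits}(i), it contains the opposite root elements $\tau_{e_{-i},e_j}(b)$ for $b\in\pi^2$.

The group $P$ also contains $k=\tau_u(b)$ for $u\in V_m$ and $b\in\pi$. If $m\neq i,j$, then $k$ commutes with $h$. If $m=i$, then $ke_i=e_i+bu'$ with $u'\in V_i$, and \eqref{S2} gives
\[
khk^{-1}=h\,\tau_{u',e_{-j}}(br)\,\tau_{e_{-j}}(-br^2\la e_i,u'\ra)\in h\F.
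\]
The case $m=j$ is symmetric.

Now let $v\in L$ and $a\in\pi$. By repeated use of \eqref{S3} and \eqref{S2}, the element $\tau_v(a)$ is a product of factors $\tau_u(b)$ with $u$ in some $V_m$, and factors $\tau_{e_k,e_l}(v_kv_lb)$, always with $b\in\pi$. The factors opposite to $h$ have parameter $v_{-i}v_jb\in\kappa\pi\subseteq\pi^2$. So $\tau_v(a)\in P$, that is, $h^{-1}v\sim v$. Replacing $r$ by $-r$ gives (R3).

For $x\in A$ and $c\in\kappa$, we apply (R1), then (R3) with $h=\tau_{e_1,e_{-2}}(x)$, then (R1) again:
\[
xe_1+ce_{-1}\ \sim\ xe_1+ce_{-1}+e_2\ \sim\ ce_{-1}+e_2+xce_{-2}\ \sim\ e_2+xce_{-2}.
\]
The last vector depends only on $xc$, so $xe_1+ce_{-1}\sim e_1+xce_{-1}$. By (R2), we may therefore assume that $v_1=1$, without changing $q(v)$ or leaving $L$. Then (R3) lets us clear $v_2,\dots,v_n$, and (R1) lets us delete $v_{-2},\dots,v_{-n}$. None of these steps changes $q(v)$.
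\end{proof}

\subsection{Good vectors}
Call a vector $v$ \textbf{good} if $\tau_v(\pi)\subseteq\F$. Good vectors are preserved by $\N$ and by scalar multiplication, and all the vectors $xe_k+ye_l$ with $l\neq\pm k$ are good. If $\sum\eps_w=1$ and each $\eps_wv$ is good, then $v$ is good, since the $\eps_w^2$ generate the unit ideal. By \eqref{S1}, we have ${}^g\F\subseteq\F$ if and only if all the vectors $ge_k$ and $g(e_k+e_l)$, $l\neq\pm k$, are good.

Since $e_1+ce_{-1}=\tau_{e_{-1}}(-c)e_1$, this vector is good exactly when $c\in\pi^\flat$, by \eqref{test}. So Proposition~\ref{normal} gives the criterion
\begin{equation}\label{good}
v\in L\text{ is good}\iff q(v)\in\pi^\flat.
\end{equation}
We draw three consequences.

\emph{The group $\pi^\flat$ is stable under multiplication by squares.} This follows by scaling $e_1+ce_{-1}$.

\emph{The set $\pi^\sharp$ is an ideal.} For $c\in\kappa$, the element $h=\tau_{e_{-1},e_{-2}}(c)$ sends $xe_1+ye_2$ to a vector of $L$ on which $q$ equals $-2cxy$. If $c\in\pi^\sharp$, then $he_1$, $he_2$ and $h(e_1+e_2)$ are good. So $h$ conjugates $\tau_{e_1,e_2}(\pi)$ into $\F$, and $h\in\N$ by \eqref{test}. Then $h(xe_1+e_2)$ is good for every $x\in A$, which means that $cx\in\pi^\sharp$.

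\emph{We have $\kappa^2\subseteq\pi^\sharp$.} For $c,c'\in\kappa$, the vector $c'e_1-ce_{-1}+e_2+cc'e_{-2}$ is good by \eqref{good}. The Weyl element $e_1\mapsto e_{-1}$, $e_{-1}\mapsto-e_1$ sends it to a vector of $L$ on which $q$ equals $2cc'$.

\subsection{Proof of Theorem~\ref{B}(b)}
We first show that $\N\subseteq\M(\pi^\sharp)$. Let $g\in\N$. Then $g\in\M(\kappa)$ by Proposition~\ref{upper}; choose $\eps_w$ as in \eqref{idem} for the ideal $\kappa$. Fix $w$, and put $\eps=\eps_w$ and $f=\dot w^{-1}g\in\N$. The off-diagonal entries of $\eps f$ lie in $\kappa$. We claim that
\begin{equation}\label{entry}
\eps^2f_{-l,k}\,f_{ll}\in\pi^\sharp\qquad\text{whenever }l\neq-k.
\end{equation}
After conjugating $f$ by a Weyl element, we may assume that $k,l>0$. Then $u=\eps fe_k$ and $v=\eps fe_l$ are good vectors of $L$. If $k=l$, then $\sum_{i>0}u_{-i}v_i=q(u)\in\pi^\flat\subseteq\pi^\sharp$. If $k\neq l$, then $u+v$ is good and $u\perp v$, so \eqref{polar} and \eqref{good} give $2\sum_{i>0}u_{-i}v_i\in\pi^\flat$. In both cases $\sum_{i>0}u_{-i}v_i\in\pi^\sharp$. Every term with $i\neq l$ lies in $\kappa^2\subseteq\pi^\sharp$, and \eqref{entry} follows.

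In the ring $(A/\pi^\sharp)[1/\eps]$ the off-diagonal entries of $f$ are nilpotent, so the diagonal entries are units. By \eqref{entry}, $f$ is diagonal over this ring. The $\eps_w$ generate the unit ideal, so $g\in\M(\pi^\sharp)$.

Next, let $g$ be any element of $\M(\pi^\sharp)$, and choose $\eps_w$ as in \eqref{idem} for the ideal $\pi^\sharp$. Let $v$ be one of the vectors $ge_k$ or $g(e_k+e_l)$, $l\neq\pm k$. For each $w$ and each $i$, at least one of $\eps_wv_i$ and $\eps_wv_{-i}$ lies in $\pi^\sharp$. Hence $v_iv_{-i}\in\pi^\sharp$ for all $i$, and some Weyl element moves $\eps_wv$ into $L$. That element only changes the signs of some terms of $q(\eps_wv)$, which is a change by an element of $2\pi^\sharp\subseteq\pi^\flat$. So $\eps_wv$ is good if and only if $\eps_w^2q(v)\in\pi^\flat$. Since $q(v)\equiv\sum_w\eps_w^2q(v)$ modulo $2\pi^\sharp$, and $\pi^\flat$ is stable under squares, we conclude that $v$ is good if and only if $q(v)\in\pi^\flat$.

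For $l\neq\pm k$, all the products $g_{-i,k}\,g_{il}$ lie in $\pi^\sharp$. So \eqref{polar} gives $q(ge_k+ge_l)\equiv q(ge_k)+q(ge_l)$ modulo $\pi^\flat$. Therefore, for $g\in\M(\pi^\sharp)$,
\[
{}^g\F\subseteq\F\iff q(ge_k)\in\pi^\flat\text{ for all }k.
\]

It remains to check that the condition on the right passes from $g$ to $g^{-1}$. Let $v=g^{-1}e_m$, so that $v_kv_l\in\pi^\sharp$ for $k\neq l$. Expand $0=q(e_m)=q(\sum_kv_k\,ge_k)$ by \eqref{polar}. The terms $v_k^2\,q(ge_k)$ lie in $\pi^\flat$, and so does every even multiple of $v_kv_l$ with $k\neq l$. Modulo $\pi^\flat$, what is left is
\[
\sum_{k>0}v_kv_{-k}\la ge_k,ge_{-k}\ra=q(v).
\]
Hence $q(v)\in\pi^\flat$, and (b) is proved.

Finally, in any type, suppose that $p$ is invertible in $A$. Since $\pi^\sharp$ is an ideal, $\pi^\sharp=p\pi^\sharp\subseteq\pi^\flat$. Both (a) and (b) then reduce to $\N=\M(\pi^\flat)$. \qed

\begin{thebibliography}{99}

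\bibitem{Bak} A. Bak, \emph{$K$-theory of forms}, Ann. of Math. Studies 98, Princeton University Press, 1981.

\bibitem{Kop} V. I. Kopeiko, \emph{The stabilization of symplectic groups over a polynomial ring}, Math. USSR Sb. 34 (1978), 655--669.

\bibitem{Men} J. Mennicke, \emph{A remark on the congruence subgroup problem}, Math. Scand. 86 (2000), 206--222.

\bibitem{Nica} B. Nica, \emph{A true relative of Suslin's normality theorem}, Enseign. Math. 61 (2015), 151--159; arXiv:1412.2467.

\bibitem{Qui} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{Stein} M. R. Stein, \emph{Generators, relations and coverings of Chevalley groups over commutative rings}, Amer. J. Math. 93 (1971), 965--1004.

\bibitem{St1} A. Stepanov, \emph{Elementary calculus in Chevalley groups over rings}, J. Prime Res. Math. 9 (2013), 79--95.

\bibitem{St2} A. Stepanov, \emph{Structure of Chevalley groups over rings via universal localization}, J. Algebra 450 (2016), 522--548; arXiv:1303.6082.

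\bibitem{Sus} A. A. Suslin, \emph{On the structure of the special linear group over polynomial rings}, Math. USSR Izv. 11 (1977), 221--238.

\bibitem{Swan} R. G. Swan, \emph{Excision in algebraic $K$-theory}, J. Pure Appl. Algebra 1 (1971), 221--252.

\bibitem{Tad} G. Taddei, \emph{Normalit\'e des groupes \'el\'ementaires dans les groupes de Chevalley sur un anneau}, Contemp. Math. 55, Part II (1986), 693--710.

\bibitem{Tits} J. Tits, \emph{Syst\`emes g\'en\'erateurs de groupes de congruence}, C. R. Acad. Sci. Paris S\'er. A 283 (1976), 693--695.

\bibitem{Vas} L. N. Vaserstein, \emph{On normal subgroups of Chevalley groups over commutative rings}, T\^ohoku Math. J. 38 (1986), 219--230.

\bibitem{Vav} N. Vavilov, \emph{Unrelativised standard commutator formula}, J. Math. Sci. 243 (2019), 527--534.

\bibitem{VZ1} N. Vavilov, Z. Zhang, \emph{Generation of relative commutator subgroups in Chevalley groups. II}, arXiv:1811.11263.

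\bibitem{VZ2} N. Vavilov, Z. Zhang, \emph{Relative and unrelative elementary groups, revisited}, arXiv:1910.08984.

\bibitem{VZ3} N. Vavilov, Z. Zhang, \emph{Commutators of relative and unrelative elementary subgroups in Chevalley groups}, arXiv:2003.07230.

\bibitem{VZ4} N. Vavilov, Z. Zhang, \emph{Commutators of relative and unrelative elementary unitary groups}, arXiv:2004.00576.

\end{thebibliography}

\end{document}
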